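\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{On counting the points in a level set of the Takagi function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_2$ be the set of values which the Takagi function $T$ takes exactly twice on $[0,1]$. Allaart proved that $S_2$ is a nowhere dense, non-closed $G_\delta$ set whose measure lies between $5/12$ and $35/72$, so that two is the most common size of a level set. We give a short self-contained proof, which also lowers the upper bound to $5/12+1/128$. The only tool is a two-term recursion for the solution sets of $T(x)+dx=y$, where $d$ is a nonnegative integer. The same recursion shortens the proofs of Allaart's theorem that every positive even cardinality occurs at uncountably many levels, and of Jiang's theorem that it occurs with positive probability.
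\end{abstract}

\section{Introduction}

Write $\phi(x)=\dist(x,\ZZ)$. The series
\begin{equation}
T(x)=\sum_{n=0}^\infty 2^{-n}\phi(2^n x)
\label{eq:def}
\end{equation}
defines the continuous, nowhere differentiable function of Takagi \cite{Takagi}. We are concerned with its level sets and with the sets of ordinates at which these have a prescribed size,
\[
L(y):=\{x\in[0,1]: T(x)=y\},\qquad S_m:=\{y: L(y)\mbox{ has exactly $m$ points}\}.
\]
The range of $T$ is $[0,\frac23]$ (Kahane \cite{Kahane}), and $L(y)$ is finite for almost every $y$ (Buczolich \cite{Buczolich}), although it is uncountable for a residual set of $y$ in the range (Allaart \cite{HowLarge}). Knuth \cite[p.~103]{Knuth} gave an algorithm for solving $T(x)=y$ when $y$ is rational.

The finite cardinalities were studied by Allaart \cite{Allaart}. His main theorem \cite[Theorem 4.5]{Allaart} says that $S_2$ is nowhere dense, $G_\delta$ and not closed, and that its Lebesgue measure satisfies
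\begin{equation}
\frac{5}{12}<\lambda(S_2)<\frac{35}{72}.
\label{eq:old}
\end{equation}
The proof locates the small similar copies (``humps") of the graph of $T$ and derives from them a system of set equations involving infinite unions. These are turned into criteria for membership in $S_2$, and the humps are counted by means of Catalan numbers. Nowhere density is quoted from \cite{HowLarge}. We know of no other proof. Allaart also showed that every $S_{2n}$ is uncountable, and that $\lambda(S_{2n})>0$ when $2n$ is a sum or difference of two powers of $2$. Recently Jiang \cite{Jiang} proved that $\lambda(S_{2n})>0$ for all $n$, by a short induction which takes \eqref{eq:old} and two further results of \cite{Allaart} as its input.

The aim of this note is to prove these theorems without humps or path counting. Instead of looking for copies of $T$ in its own graph, we work with all the functions $T(x)+dx$ at once. When the graph of one of them is cut in half, each half is a copy of another. The ranges of the two halves overlap in one explicit short interval, and everything follows from this. The measure estimate becomes a simple induction, and nowhere density holds because $2^n$ grows faster than $n$. Both bounds in \eqref{eq:old} are read off from one identity, which shows in fact that a level set chosen at random has two points with probability between $62.5\%$ and $63.7\%$. The upper bound in \eqref{eq:old} corresponds to about $72.9\%$.

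The functions $T(x)+dx$ are not new. Intersections of the graph with lines of integer slope are studied, with regard to dimension, in \cite{deAmo} and \cite[Section 3.4]{Generalized}. Closest to our method is the work of Jiang, Ying and Zhang \cite[Sections 2.2 and 4]{JYZ}. They use the same functions, an induction on the depth of subdivision and a linear recursion in the slope to find the average number of local level sets, in the sense of Lagarias and Maddock \cite{LagMad}. Our contribution is to apply such a recursion to the set of values taken more than once, with the overlap accounted for exactly.

Here is the plan of the note. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:halving} contains the recursion. The main theorem is proved in Section \ref{sec:two}. Section \ref{sec:even} treats the other even cardinalities. The two constructions used there are due to Allaart and to Jiang; what is simplified is the theory beneath them. No result from the literature is assumed in any proof.

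\section{Preliminaries} \label{sec:prelim}

We write $|A|$ for the cardinality of a set $A\subset\RR$, $\diam A$ for its diameter, and $a+bA$ for $\{a+bx:x\in A\}$. Directly from \eqref{eq:def}, we have $T(1-x)=T(x)$ and
\begin{equation}
2T\Big(\frac x2\Big)=T(x)+x,\qquad 2T\Big(\frac{1+x}{2}\Big)=T(x)+1-x,\qquad 0\leq x\leq 1.
\label{eq:FE}
\end{equation}
Since $\phi(x)+\frac12\phi(2x)\leq\frac12$, grouping the terms of \eqref{eq:def} in pairs gives the familiar bound $T\leq\frac23$, which is attained at $x=\frac13$.

\begin{definition}
For an integer $d\geq 0$ and $y\in\RR$, put $F_d(x):=T(x)+dx$ and
\[
\Lambda_d(y):=\{x\in[0,1): F_d(x)=y\},\qquad N_d(y):=|\Lambda_d(y)|,\qquad h_d:=\tfrac23\cdot 2^{-d}.
\]
\end{definition}

As $T(1)=0$, $T(\frac12)=\frac12$ and $F_1(x)=2T(x/2)$, the symmetry of $T$ gives
\begin{equation}
|L(y)|=N_0(y)\quad(y\neq0),\qquad |L(y)|=2N_1(2y)\quad(y\neq\tfrac12).
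\label{eq:LN}
\end{equation}

The set $\{y:N_d(y)\geq n\}$ is $F_\sigma$, being a continuous image of the $\sigma$-compact set of tuples $0\leq x_1<\dots<x_n<1$ with $F_d(x_1)=\dots=F_d(x_n)$. So is $\{y:\diam\Lambda_d(y)>\varepsilon\}$ for $\varepsilon>0$: use pairs with $x_2-x_1>\varepsilon$. Thus all sets measured below are Borel.

\section{The halving equation} \label{sec:halving}

\begin{theorem} \label{thm:halving}
(i) For $d\geq1$ and $y\in\RR$,
\begin{equation}
2\Lambda_d(y)=\Lambda_{d+1}(2y)\cup\big[1+\Lambda_{d-1}(2y-d-1)\big].
\label{eq:sets}
\end{equation}
The union is disjoint, so that
\begin{equation}
N_d(y)=N_{d+1}(2y)+N_{d-1}(2y-d-1).
\label{eq:counts}
\end{equation}

(ii) For $d\geq0$, the set $\Lambda_d(y)$ is nonempty if and only if $0\leq y\leq d+h_d$.
\end{theorem}

\begin{proof}
By \eqref{eq:FE}, for $0\leq x\leq1$,
\[
2F_d\Big(\frac x2\Big)=F_{d+1}(x),\qquad 2F_d\Big(\frac{1+x}{2}\Big)=d+1+F_{d-1}(x).
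\]
This gives (i). It also shows that the maximum $M_d$ of $F_d$ on $[0,1]$ satisfies $2M_d=\max\{M_{d+1},\,d+1+M_{d-1}\}$ for $d\geq1$. Since $M_{d+1}\leq d+1+\frac23\leq d+1+M_{d-1}$, we get $2M_d=d+1+M_{d-1}$, and $M_0=\frac23$ yields $M_d=d+h_d$. Finally $F_d\geq0=F_d(0)$ on $[0,1]$ and $F_d(1)=d<M_d$, so (ii) follows from the intermediate value theorem.
\end{proof}

Applying (ii) to the two sets on the right of \eqref{eq:sets}, we see which halves of the graph of $F_d$ reach a given level.

\begin{corollary} \label{cor:cases}
Let $d\geq1$ and $0\leq y<d$.
\begin{itemize}
\item[(a)] If $2y<d+1$, then $\Lambda_d(y)$ is a half-size copy of $\Lambda_{d+1}(2y)$.
\item[(b)] If $d+1\leq 2y\leq d+1+h_{d+1}$, then $N_d(y)\geq2$.
\item[(c)] If $2y>d+1+h_{d+1}$, then $\Lambda_d(y)$ is a half-size copy of $\Lambda_{d-1}(2y-d-1)$, and $0<2y-d-1<d-1$.
\end{itemize}
When $d=1$, only case (a) occurs.
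\end{corollary}

\section{Level sets with two points} \label{sec:two}

We now prove the main theorem. It contains \eqref{eq:old}, because $\frac{35}{72}=\frac{5}{12}+\frac{5}{72}$.

\begin{theorem} \label{thm:main}
The set $S_2$ is a nowhere dense $G_\delta$ set which is not closed, and
\[
\frac{5}{12}<\lambda(S_2)<\frac{5}{12}+\frac{1}{128}.
\]
\end{theorem}

For $d\geq1$, let
\[
E_d:=\{y\in[0,d): N_d(y)\geq2\},\qquad e_d:=\lambda(E_d).
\]
On the rest of $[0,d)$ we have $N_d=1$. Since $L(\frac12)\supset\{\frac14,\frac12,\frac34\}$, the point $\frac12$ is not in $S_2$, and by symmetry every nonempty level set of $T$ has at least two points. For $\frac12<y\leq\frac23$, \eqref{eq:LN} and \eqref{eq:counts} then give $|L(y)|\geq 2N_0(4y-2)\geq4$. Hence $S_2\subset[0,\frac12)$, and by \eqref{eq:LN},
\begin{equation}
2S_2=[0,1)\setminus E_1.
\label{eq:S2}
\end{equation}
Corollary \ref{cor:cases} tells us that
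\begin{equation}
2E_1=E_2,\qquad 2E_d=E_{d+1}\cup\Big[d+1+\big(E_{d-1}\cup[0,h_{d+1}]\big)\Big]\quad(d\geq2).
\label{eq:E}
\end{equation}
The next three lemmas describe the size of these sets.

\begin{lemma} \label{lem:bounded}
For every $d\geq1$, we have $e_d<\frac12$.
\end{lemma}

\begin{proof}
The sets $E_d^n:=\{y\in[0,d):\diam\Lambda_d(y)>2^{-n}\}$ increase from $E_d^0=\emptyset$ to $E_d$. By Corollary \ref{cor:cases}, their measures $e_d^{(n)}$ satisfy
\[
2e_1^{(n+1)}=e_2^{(n)},\qquad 2e_d^{(n+1)}\leq e_{d+1}^{(n)}+h_{d+1}+e_{d-1}^{(n)}\quad(d\geq2).
\]
The positive numbers $u_d:=\frac12-h_d$, $d\geq1$, satisfy $2u_1=u_2$ and $2u_d=u_{d+1}+h_{d+1}+u_{d-1}$ for $d\geq2$. By induction on $n$, $e_d^{(n)}\leq u_d$ for all $d$ and $n$. Hence $e_d\leq u_d$.
\end{proof}

\begin{lemma} \label{lem:dense}
For every $d\geq1$, the interior of $E_d$ is dense in $(0,d)$.
\end{lemma}

\begin{proof}
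Call a nonempty open interval $U\subset(0,d)$ {\em $d$-free} if it contains no nondegenerate subinterval of $E_d$. If $U$ is $1$-free, then $2U$ is $2$-free. If $U$ is $d$-free with $d\geq2$, then by \eqref{eq:E}, $2U$ misses $[d+1,d+1+h_{d+1}]$, and so lies on one side of it. Thus either $2U$ is $(d+1)$-free or $2U-d-1$ is $(d-1)$-free. After $n$ such steps we have an interval of length $2^n\lambda(U)$ inside $(0,d+n)$, which is impossible for large $n$.
\end{proof}

For $d\geq2$, let $p_d$ be the proportion of $[0,h_{d+1}]$ covered by $E_{d-1}$:
\[
p_d:=\lambda\big(E_{d-1}\cap[0,h_{d+1}]\big)/h_{d+1}.
\]

\begin{lemma} \label{lem:overlap}
For every $d\geq2$, we have $0<p_d<\frac{3}{32}$. Moreover, $p_d\to0$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:dense} gives $p_d>0$. By \eqref{eq:E}, $E_{k+1}=(2E_k)\cap[0,k+1)$ for $k\geq1$, and therefore $E_{k+m}=(2^mE_k)\cap[0,k+m)$ for $m\geq0$. Take $k=d-1$ and $m=d+1+r$, where $r\in\NN$ satisfies $\frac23\cdot2^r<2d+r$. Multiplication by $2^m$ then maps $[0,h_{d+1}]$ onto $[0,\frac23\cdot2^r]$, and maps $E_{d-1}\cap[0,h_{d+1}]$ into $E_{2d+r}$. So $p_d<\frac34\cdot2^{-r}$ by Lemma \ref{lem:bounded}. The choice $r=3$ is allowed for every $d\geq2$, and any fixed $r$ is allowed once $d$ is large.
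\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:S2}, $S_2$ is $G_\delta$ because $E_1$ is $F_\sigma$, and it is nowhere dense by Lemma \ref{lem:dense}. The set $(\frac1{12},1)\setminus E_1$ is nonempty by Lemma \ref{lem:bounded}. It is mapped into itself by $y\mapsto(3+y)/4$, since \eqref{eq:E} gives $4E_1=E_3\cup[3+(E_1\cup[0,\frac1{12}])]$. Hence it accumulates at $1$. Thus $\frac12$ is a limit point of $S_2$, and $S_2$ is not closed.

Taking measures in \eqref{eq:E} gives $e_2-e_1=e_1$ and
\[
(e_d-e_{d-1})-(e_{d+1}-e_d)=(1-p_d)h_{d+1},\qquad d\geq2.
\]
The differences $e_{d+1}-e_d$ are therefore nonincreasing, and they must tend to $0$ because $\{e_d\}$ is bounded. Summing over $d$, we obtain
\[
e_1=\sum_{d=2}^\infty(1-p_d)h_{d+1}=\frac16-\frac13\sum_{d=2}^\infty\frac{p_d}{2^d}.
\]
By \eqref{eq:S2}, it follows that
\begin{equation}
\lambda(S_2)=\frac{1-e_1}{2}=\frac{5}{12}+\frac16\sum_{d=2}^\infty\frac{p_d}{2^d}.
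\label{eq:exact}
\end{equation}
By Lemma \ref{lem:overlap}, the last term lies strictly between $0$ and $\frac16\cdot\frac12\cdot\frac{3}{32}=\frac1{128}$.
\end{proof}

\section{The other even cardinalities} \label{sec:even}

To produce larger level sets we need the values of $N_d$ above the level $d$. For $z>0$, put
\[
G(z):=\sum_{j=0}^\infty|L(4^jz)|.
\]
Note that $G(z)=|L(z)|$ when $z>\frac16$.

\begin{lemma} \label{lem:top}
For $z>0$,
\begin{align}
N_d(d+2^{-d}z)&=G(z), && d\geq1, \label{eq:even}\\
N_d\big(\tfrac12(d+1+2^{-d-1}z)\big)&=G(z)+N_{d-1}(2^{-d-1}z), && d\geq1. \label{eq:odd}
\end{align}
\end{lemma}

\begin{proof}
Let $G_d(z)$ be the left side of \eqref{eq:even}, and apply \eqref{eq:counts} to it. For $d\geq2$ the first term vanishes, since $2d>d+1+h_{d+1}$, and we get $G_d=G_{d-1}$. For $d=1$ we get
\[
G_1(z)=G_2(4z)+N_0(z)=G_1(4z)+|L(z)|.
\]
As $G_1(z)=0$ for $z>\frac23$, iteration gives \eqref{eq:even}. Then \eqref{eq:odd} follows from \eqref{eq:counts}.
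\end{proof}

The next proof is independent of Section \ref{sec:two}. Its ordinates are chosen as in \cite{Allaart}, and its first step is a version of \cite[Corollary 4.2]{Allaart}.

\begin{theorem}[{Allaart \cite[Theorem 5.1]{Allaart}}] \label{thm:uncountable}
For every $n\in\NN$, the set $S_{2n}$ is uncountable.
\end{theorem}

\begin{proof}
Call $y>0$ {\em safe} if none of $y,2y,4y,\dots$ lies in an interval $[i,i+\frac1{12}]$ with $i$ a positive integer. If $y\in(0,d)$ is safe, case (b) of Corollary \ref{cor:cases} is excluded, as $h_{d+1}\leq\frac1{12}$ for $d\geq2$. So $\Lambda_d(y)$ is a half-size copy of some $\Lambda_{d'}(y')$ with $y'\in(0,d')$ again safe. Repeating this gives $\diam\Lambda_d(y)=0$, that is, $N_d(y)=1$.

Let $z$ be any of the uncountably many points of $(\frac14,\frac12)$ whose binary expansion is a concatenation of blocks $01$ and $10$. Each $2^jz$, $j\geq0$, has fractional part at least $\frac18$. Hence $2^{-k}z$ is safe and $N_1(2^{-k}z)=1$ for all $k\geq-1$. By \eqref{eq:LN}, $4^{-j}z\in S_2$ for all $j\geq0$, which settles $n=1$. For $m\in\NN$ and $w=4^{1-m}z$ we now have $G(w)=2m$, so Lemma \ref{lem:top} and Corollary \ref{cor:cases}(a) give
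\begin{align*}
|L(\tfrac12+\tfrac w4)|&=2N_1(1+\tfrac w2)=2G(w)=4m,\\
|L(\tfrac38+\tfrac w{64})|&=2N_2(\tfrac32+\tfrac w{16})=2G(w)+2N_1(\tfrac w8)=4m+2.\qedhere
\end{align*}
\end{proof}

The last theorem includes \cite[Theorems 5.5 and 5.6]{Allaart}. The induction from $n$ to $2n$ and $2n+1$, and the device of moving ordinates upward, are Jiang's. Lemmas \ref{lem:overlap} and \ref{lem:top} replace the estimates and cardinality relations quoted in \cite{Jiang}.

\begin{theorem}[Jiang \cite{Jiang}] \label{thm:positive}
For every $n\in\NN$, the set $S_{2n}$ has positive measure.
\end{theorem}

\begin{proof}
Let $A_n:=S_{2n}\cap(\frac16,\frac23]$. Then $\lambda(A_1)>0$ by Theorem \ref{thm:main}. Assume $\lambda(A_n)>0$; it suffices to deduce the same for $A_{2n}$ and $A_{2n+1}$. Since $G=2n$ on $A_n$, \eqref{eq:even} with $d=1$ gives $\frac12+\frac14A_n\subset A_{2n}$.

Next, use Lemma \ref{lem:overlap} to fix $d\geq2$ with $\frac23p_d<\lambda(A_n)$. The last term of \eqref{eq:odd} equals $1$ for all $z\in(0,\frac23]$ outside a set of measure $\frac23p_d$. Hence $N_d=2n+1$ on a subset of $(\frac13,d)$ of positive measure. This property passes from $d$ to $d-1$ whenever $d\geq2$. Indeed, if $\frac13<y<d$, then $y':=(d+2+y)/8$ satisfies $\frac13<y'<(d+1)/4<d-1$, and cases (a), (a), (c) of Corollary \ref{cor:cases} give in turn
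\[
N_{d-1}(y')=N_d(2y')=N_{d+1}(4y')=N_d(y).
\]
So the property holds for $d=1$, and $\lambda(A_{2n+1})>0$ by \eqref{eq:LN}.
\end{proof}

\begin{remark}
The set equations of \cite[Theorem 3.1]{Allaart} were not needed, but they too follow from \eqref{eq:sets}. Put $t_k=k/2^k$, $L_0(y)=L(y)\cap[0,\frac12]$ and $g_{k,j}(x)=2^{-k}+4^{-k-j}x-\sum_{r=0}^j4^{-k-r}$, and let $z>0$. Using \eqref{eq:sets} in place of \eqref{eq:counts} in the proof of Lemma \ref{lem:top}, we find that $W(z):=2^d[1-\Lambda_d(d+2^{-d}z)]$ does not depend on $d\geq1$, and that $W(z)=[1-L(z)]\cup[1+\frac14W(4z)]$. By iteration,
\[
2^{-k}\Lambda_k(k+2^{-k}z)=\bigcup_{j\geq0}g_{k,j}\big[L(4^jz)\big].
\]
For $k=1$ the left side is $L_0(\frac12+\frac z4)$. Next, Corollary \ref{cor:cases}(a) gives $L_0(y)=2^{-d}\Lambda_d(2^dy)$ for $0\leq y<t_d$. If $k\geq3$ and $y=t_k+4^{-k}z<t_{k-1}$, use this with $d=k-1$, apply \eqref{eq:sets}, and use it again with $d=k-2$ at the level $4^{1-k}z<t_{k-2}$. The result is
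\[
L_0(y)=\big[2^{-k}+\tfrac14L_0(4^{1-k}z)\big]\cup\bigcup_{j\geq0}g_{k,j}\big[L(4^jz)\big].
\]
All these unions are disjoint. We have recovered the equations of \cite{Allaart} at every level other than the $t_k$. The restriction $z>0$ cannot simply be dropped: for $z=0$ the union over $j$ consists of dyadic rationals, whereas $\frac16\in L_0(\frac12)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Allaart}
P.~C. Allaart, On the distribution of the cardinalities of level sets of the Takagi function, arXiv:1107.0712 (2011). Statement numbers refer to this version. See also: The finite cardinalities of level sets of the Takagi function, {\em J. Math. Anal. Appl.} {\bf 388} (2012), 1117--1129.

\bibitem{HowLarge}
P.~C. Allaart, How large are the level sets of the Takagi function?, {\em Monatsh. Math.} {\bf 167} (2012), 311--331.

\bibitem{Generalized}
P.~C. Allaart, Hausdorff dimension of level sets of generalized Takagi functions, arXiv:1301.4747 (2013).

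\bibitem{deAmo}
E. de Amo, M. D\'iaz Carrillo and J. Fern\'andez S\'anchez, The Hausdorff dimension of the generalized level sets of Takagi's function, {\em Real Anal. Exchange} {\bf 38} (2012/13), 421--424.

\bibitem{Buczolich}
Z. Buczolich, Irregular 1-sets on the graphs of continuous functions, {\em Acta Math. Hungar.} {\bf 121} (2008), 371--393.

\bibitem{Jiang}
L. Jiang, Positive measure and level sets of the Takagi function, arXiv:2609.34377 (2026).

\bibitem{JYZ}
L. Jiang, T.-T. Ying and Y.-Y. Zhang, Local level sets of the Takagi--van der Waerden function, arXiv:2610.08572 (2026).

\bibitem{Kahane}
J.-P. Kahane, Sur l'exemple, donn\'e par M. de Rham, d'une fonction continue sans d\'eriv\'ee, {\em Enseignement Math.} {\bf 5} (1959), 53--57.

\bibitem{Knuth}
D.~E. Knuth, {\em The Art of Computer Programming}, Vol.~4, Fasc.~3, Addison-Wesley, 2005.

\bibitem{LagMad}
J.~C. Lagarias and Z. Maddock, Level sets of the Takagi function: local level sets, {\em Monatsh. Math.} {\bf 166} (2012), 201--238.

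\bibitem{Takagi}
T. Takagi, A simple example of the continuous function without derivative, {\em Proc. Phys.-Math. Soc. Japan} {\bf 1} (1903), 176--177.

\end{thebibliography}

\end{document}
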